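# A cut-and-paste proof of the index theorem in differential K-theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Freed and Lott proved that the analytic and topological pushforwards in differential K-theory agree. We give a short proof of the full theorem. It uses no adiabatic limits, no embedding formula for eta invariants and no Atiyah–Patodi–Singer theory, and it does not assume the Atiyah–Singer families theorem. The one analytic step is a cut-and-paste lemma, which holds because the generator of plane rotations has trace zero. The rest is the splitting principle and a Mayer–Vietoris argument.

## 1. Introduction

**Theorem 1 (Freed–Lott [FL]).** *Let $\pi:X\to B$ be a proper submersion of relative dimension $n$, with a Riemannian structure and a differential spin$^c$ structure. Then*
$$\operatorname{ind}^{an}=\operatorname{ind}^{top}:\check K^0(X)\to\check K^{-n}(B).$$

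### Earlier proofs

Freed and Lott observe that the difference of the two indices is a flat class. Following Lott [Lo], they show that it pairs to zero with all of K-homology. This takes four substantial inputs:

1. The Hopkins–Hovey theorem, to represent K-homology classes by spin$^c$ manifolds.
2. The Atiyah–Patodi–Singer theorems [APS], to express the pairings by eta invariants. The theorem for flat bundles rests in turn on the Atiyah–Singer families theorem.
3. The Bismut–Zhang embedding formula for eta invariants [BZ, Theorem 2.2].
4. The adiabatic limit theorems of Bismut–Cheeger [BC] and Dai [Da], with an extension to perturbed operators.

Feng, Xu and Zhang [FXZ] reproved (3), replacing Bismut–Lebeau localization by the Freed–Melrose mod $k$ index theorem. The Freed–Lott argument, with either proof of (3), is the simplest complete proof of Theorem 1 that I know in the literature.

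Parts of the theory have other treatments. Ho gave a short proof of the Chern character version [Ho1] and a direct proof that the analytic index is well defined [Ho2]. Gorokhovsky and Lott [GL] described the analytic index by Hilbert bundles. Liu [Li] extended (3) to equivariant families, using analytic localization and the functoriality of eta forms.

### What is new

We prove Theorem 1 without any of (1)–(4). From [FL] we take only definitions. The proof gives the following more general statement, in which $\iota_!$ is the modified embedding pushforward of [FL].

**Theorem 2.** *Let $\iota:X\to Y$ be a fibrewise isometric embedding of bundles of closed even-dimensional manifolds over a compact base, each with a Riemannian and a differential spin$^c$ structure. Then $\operatorname{ind}^{an}_X=\operatorname{ind}^{an}_Y\circ\,\iota_!$.*

The difference of the two sides is a $K(B)$-linear map $\Delta:K(X)\to K^{-1}(B;\mathbb R/\mathbb Z)$ that commutes with base change (§3). We show that it vanishes in three steps.

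- The analytic index is unchanged by cutting and pasting (§4).
- A class supported on a section can therefore be moved to a sphere bundle, where $\Delta=0$ by the splitting principle (§5).
- A Gauss map reduces every class to one supported on a section (§6). This is the main new step.

Section 7 checks that the definitions do not depend on auxiliary choices.

The rotation in §4 is the device used in Bunke's relative index theorem [Bu]. Section 6 is related to proofs of Riemann–Roch through the diagonal, such as Nori's [No]. It also uses the bordism from a normal sphere bundle to a large sphere, as in Baum–van Erp [BvE]. Here that bordism is a parameter space, so no Dirac operator on it is needed.

## 2. Definitions and standard facts

Until the end of §6, bases are compact manifolds, possibly with corners. A *family* is a smooth bundle of closed even-dimensional manifolds with a spin$^c$ structure on its vertical tangent bundle. *Geometric data* consist of a vertical metric, a horizontal distribution and a unitary connection on the characteristic line bundle.

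Vector bundles carry Hermitian metrics and unitary connections, and $\operatorname{ch}E$ denotes the Chern form. The superscript $op$ reverses a grading. We suppress the Bott element and the normalizing powers of $2\pi i$.

### 2.1. Differential K-theory

The ring $\check K(M)=\check K^0(M)$ is generated by classes $[E]$ of bundles and classes $j(\phi)$ of odd forms modulo exact forms. The curvature map is $\omega([E]+j(\phi))=\operatorname{ch}E+d\phi$. We use the following foundational facts [Ka, Lo, BS].

**(K1)** The sequence
$$K^{-1}(M)\xrightarrow{\operatorname{ch}}\Omega^{odd}(M)/\operatorname{im}d\xrightarrow{j}\check K(M)\to K(M)\to0$$
is exact, and $j(\phi)\,x=j(\phi\wedge\omega(x))$.

**(K2)** For $x\in\check K([0,1]\times M)$, the restrictions to the ends satisfy $x_1-x_0=j\big(\int_0^1\omega(x)\big)$. The case $x=[E]$ and additivity are the defining relations of $\check K(M)$.

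**(K3)** The group $\Phi(M)=\ker\omega$ of *flat* classes is naturally isomorphic to $K^{-1}(M;\mathbb R/\mathbb Z)$.

Thus $\Phi$ is homotopy invariant, satisfies Mayer–Vietoris, and vanishes on finite complexes with only even cells. By (K1), $\Phi(M)$ is a $K(M)$-module.

### 2.2. The analytic index

Let $\pi:X\to B$ be a family with geometric data and vertical Todd form $\operatorname{Td}_X$. Put
$$\pi_*\phi=\int_{X/B}\operatorname{Td}_X\wedge\,\phi.$$
A bundle $E$ on $X$ determines the Bismut superconnection $A=D+\nabla^{\mathcal H}-c(T)/4$ on the bundle $\mathcal H$ of fibrewise $E$-valued spinors. For any superconnection $A=\sum A_{[p]}$, write
$$A_s=\sum s^{1-p}A_{[p]},\qquad \operatorname{ch}A=\operatorname{Str}e^{-A^2}.$$

We also allow finite-rank summands, and perturbations of $A$ by smooth families of operators of order zero that keep $A_{[0]}$ self-adjoint. Order zero means bounded on every Sobolev space. Then $A^2-D^2$ has order at most one, so $(A^2-D^2)e^{-\tau D^2}$ has norm $O(\tau^{-1/2})$ on every Sobolev space. The Volterra series for $e^{-\tau A^2}$ therefore converges, and the usual heat operator theory applies.

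**(H1)** The operators $e^{-\tau A^2}$, $\tau>0$, form a smooth family of smoothing operators, uniformly bounded on $L^2$ for $\tau\le1$. The form $\operatorname{ch}A$ is closed and satisfies the usual transgression formula. If $A_{[0]}$ is invertible, then $\operatorname{ch}A_s$ and $\operatorname{Str}(\dot A_se^{-A_s^2})$ decay exponentially as $s\to\infty$. See [BGV, Chapter 9], and [GL] for order-zero perturbations.

**(H2)** Away from the diagonal, the heat kernel of a generalized Laplacian and its derivatives are $O(\tau^\infty)$ as $\tau\to0$, uniformly in compact families [BGV, Chapter 2].

**(H3)** For a Bismut superconnection, $\operatorname{ch}A_s\to\pi_*\operatorname{ch}E$ as $s\to0$, and $\operatorname{Str}(\dot A_se^{-A_s^2})$ is integrable at $s=0$ in the $C^\infty$ topology. This is Bismut's local index theorem [BGV, Theorems 10.23 and 10.32].

A *stabilization* of $A$ is a graded finite-rank bundle $L$ on $B$, together with a smooth family $Q$ of odd self-adjoint smoothing operators on $\mathcal H\oplus L^{op}$ such that $(A_{[0]}\oplus0)+Q$ is invertible. The Mishchenko–Fomenko construction in [FL, §7] is an example.

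For $\epsilon>0$, choose a smooth function $\alpha$ that vanishes near $[0,\epsilon]$ and equals $1$ for large $s$. Put
$$\tilde A(s)=(A_s\oplus\nabla^L)+s\alpha(s)Q,\qquad
I_\epsilon(A)=[L]+j\left(\int_\epsilon^\infty\operatorname{Str}\Big(\frac{d\tilde A}{ds}e^{-\tilde A(s)^2}\Big)ds\right).$$
Transgression gives
$$\omega(I_\epsilon(A))=\operatorname{ch}A_\epsilon.\tag{1}$$
For a Bismut superconnection, (H3) allows $\epsilon=0$. The class $I_\epsilon(A)$ is independent of $L,Q,\alpha$ (Lemma 7). The analytic index of [FL] is
$$\operatorname{ind}_X([E]+j(\phi))=I_0(A)+j(\pi_*\phi).$$

The index is additive and commutes with base change, because stabilizations can be added and pulled back. It satisfies
$$\omega(\operatorname{ind}_Xx)=\pi_*\omega(x).\tag{2}$$
Applying (2) and (K2) over $[0,1]\times B$ shows that it respects the relations of $\check K(X)$. It also satisfies
$$\operatorname{ind}_X(x\cdot\pi^*b)=\operatorname{ind}_X(x)\cdot b\qquad(b\in\check K(B)).\tag{3}$$
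For $b=j(\psi)$ this follows from (2) and (K1). For $b=[G]$, tensor the superconnection and its stabilization with $G$. This multiplies the integrand by $\operatorname{ch}G$.

### 2.3. The topological index

A *pair* is an embedding $\iota:X\to Y$ of families over $B$. Its normal bundle $\nu$ has the spin$^c$ structure determined by $T^VY|_X=T^VX\oplus\nu$.

Geometric data for a pair are data for both families that make $\iota$ isometric on fibres. The horizontal distributions need not be related. Such data can be joined by paths and patched by partitions of unity. They induce a metric and a spin$^c$ connection on $\nu$. The linear path between the two connections on $T^VY|_X$ gives a transgression form $C$ on $X$ with
$$dC=\operatorname{Td}_Y-\operatorname{Td}_X\operatorname{Td}_\nu.\tag{4}$$

Let $S_\nu$ be the graded spinor bundle defining the K-theory Thom class of $\nu$, with self-adjoint Clifford multiplication $\hat c$. A *resolution* of a bundle $E$ on $X$ is a graded bundle $F$ on $Y$ with an odd self-adjoint endomorphism $V$ such that:

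- $V$ is invertible off $X$;
- $\ker V|_X$, with its induced metric and connection, is identified with $S_\nu\otimes E$;
- for $\xi\in\nu$, the compression of $\nabla_\xi V$ to $\ker V$ is $\hat c(\xi)\otimes1$.

These conditions are local on $Y$. By the finite-dimensional results [BZ, Theorems 1.2, 1.4 and Remark 1.5], the current
$$\gamma=\int_0^\infty\operatorname{str}\big(Ve^{-(\nabla^F+sV)^2}\big)\,ds$$
is a locally integrable form with wave front set in $\nu^*$, and
$$d\gamma=\operatorname{ch}F-\operatorname{Td}_\nu^{-1}\operatorname{ch}E\;\delta_X.\tag{5}$$
We use nothing else from [BZ].

Since $X$ is transverse to the fibres of $Y$, such currents have smooth fibre integrals. Thus $\operatorname{ind}_Y$ extends, by the same formula, to classes involving them. For $x=[E]+j(\phi)$, the modified pushforward of [FL] is
$$\iota_!x=[F]+j\Big(\operatorname{Td}_\nu^{-1}\phi\,\delta_X-\gamma-C\operatorname{Td}_Y^{-1}\operatorname{Td}_\nu^{-1}\omega(x)\,\delta_X\Big).$$

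To define the topological index, take $Y=S^N\times B$ with $N$ even and with product geometric data. By the Künneth formula, write $\iota_!x=\sum z_ib_i+j(\psi)$ with $z_i\in\check K(S^N)$ and $b_i\in\check K(B)$. Then
$$\operatorname{ind}^{top}x=\sum\Big(\int_{S^N}\operatorname{Td}\wedge\,\omega(z_i)\Big)b_i+j\Big(\int_{Y/B}\operatorname{Td}_Y\wedge\,\psi\Big).$$
The class $\operatorname{ind}_Yz_i$ is pulled back from $\check K(\mathrm{pt})=\mathbb Z$, so by (2) it is the integral in parentheses. Hence (3) gives
$$\operatorname{ind}^{top}x=\operatorname{ind}_Y(\iota_!x).\tag{6}$$

**Standard resolutions.** We recall the Atiyah–Hirzebruch construction. Choose a fibrewise tubular neighbourhood $p:\mathcal T\to X$, a bundle $G$ on $Y$, and an embedding $k:S_\nu^-\otimes E\to G|_X$ with complement $R$. For example, $G$ can be trivial of large rank. Extend this splitting to
$$G|_{\mathcal T}\cong p^*\big((S_\nu^-\otimes E)\oplus R\big).$$
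Put $F^-=G$. Form $F^+$ by gluing $p^*((S_\nu^+\otimes E)\oplus R)$ on $\mathcal T$ to $G$ on $Y\setminus X$ by $\hat c(\xi)\oplus1$. Let $V^+:F^+\to F^-$ be $\hat c(\xi)\oplus1$ on the first piece and the identity on the second. Near $X$, use direct sums of metrics and connections pulled back from $X$, the same on both copies of $R$.

## 3. The defect

For a pair, a bundle $E$ and a resolution $F$, put
$$\kappa=\int_{Y/B}\operatorname{Td}_Y\gamma+\int_{X/B}C\operatorname{Td}_\nu^{-1}\operatorname{ch}E,$$
$$\Delta(E)=\operatorname{ind}_X[E]-\operatorname{ind}_Y[F]+j(\kappa).\tag{7}$$
By (4), modulo exact forms,
$$C\operatorname{Td}_\nu^{-1}d\phi\equiv(\operatorname{Td}_Y\operatorname{Td}_\nu^{-1}-\operatorname{Td}_X)\,\phi.$$
So the terms of $\operatorname{ind}_Y(\iota_!x)$ containing $\phi$ add up to $j(\pi_*\phi)$. Therefore
$$\operatorname{ind}_Xx-\operatorname{ind}_Y(\iota_!x)=\Delta(E)\qquad\text{for }x=[E]+j(\phi).\tag{8}$$

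**Lemma 3.** *Formula (7) defines a $K(B)$-linear map $\Delta:K(X)\to\Phi(B)$. It commutes with base change and is independent of the geometric data.*

*Proof.* By (4) and (5),
$$d\kappa=\int_{Y/B}\operatorname{Td}_Y\operatorname{ch}F-\int_{X/B}\operatorname{Td}_X\operatorname{ch}E.$$
Thus $\Delta(E)$ is flat by (2). It follows that it is independent of the resolution (Lemma 8).

To check base change, use a standard resolution. Near $X$, the copies of $R$ contribute nothing to $\gamma$. What remains is, up to sign, the integral of $\operatorname{ch}(p^*\nabla+\hat c(\xi))$ along the rays of $\nu$. This form is pulled back from the unit sphere bundle of $\nu$. So $\gamma$ extends smoothly to the oriented blow-up of $Y$ along $X$, a bundle of compact manifolds with boundary. Its fibre integral is then an ordinary fibre integral, and every term of (7) commutes with base change.

Two choices of geometric data, and of metric and connection on $E$, can be joined over $[0,1]\times B$. The defect there is flat, so its two restrictions agree by (K2).

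Direct sums of resolutions give additivity. For a bundle $G$ on $B$, the bundle $F\otimes G$ resolves $E\otimes G$, and $\kappa$ becomes $\kappa\wedge\operatorname{ch}G$. Linearity follows from (3). ∎

## 4. Cutting and pasting

Let $Z_1,Z_2$ be families over $B$, each with geometric data and a twisting bundle. Suppose each is divided into an inner and an outer part by a subbundle of closed hypersurfaces. Suppose also that collar neighbourhoods of these hypersurfaces are identified over $B$ with a common neck $\mathcal N$, respecting the two sides and all the data.

Let $Z_{ij}$ be the inner part of $Z_i$ glued to the outer part of $Z_j$. Write $\operatorname{ind}Z$ for the index of the twisting bundle on $Z$.

**Lemma 4.** *In $\check K(B)$,*
$$\operatorname{ind}Z_1+\operatorname{ind}Z_2=\operatorname{ind}Z_{12}+\operatorname{ind}Z_{21}.$$

*Proof.* Let $A$ and $A'$ be the Bismut superconnections of $Z_1\sqcup Z_2$ and $Z_{12}\sqcup Z_{21}$. Choose a smooth function $\theta$ on $\mathcal N$ that is $0$ near the inner end and $\pi/2$ near the outer end. Extend it by these constants. The formula
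$$U(\varphi_1,\varphi_2)=(\cos\theta\,\varphi_1-\sin\theta\,\varphi_2,\ \ \sin\theta\,\varphi_1+\cos\theta\,\varphi_2)$$
defines a unitary map from twisted spinors on $Z_1\sqcup Z_2$ to twisted spinors on $Z_{12}\sqcup Z_{21}$. It preserves all Sobolev spaces.

Regard a spinor on the two necks as a $\mathbb C^2$-valued spinor on $\mathcal N$. There $U=e^{\theta J}$, where $J=\begin{pmatrix}0&-1\\1&0\end{pmatrix}$. Hence
$$U^{-1}A'U=A+a,\qquad a=[A,\theta]J=\big(c(d^V\theta)+d^H\theta\big)J.$$
After shortening the neck, we can trivialize both families locally over $B$ so that the trivializations agree on $\mathcal N$. Thus $a$ is a smooth family of operators of order zero.

Apply (1) and (K2) to $dt\,\partial_t+A+ta$ over $[0,1]\times B$. This gives
$$I_\epsilon(A')-I_\epsilon(A)=-j\left(\int_0^1\operatorname{Str}\big(a_\epsilon e^{-(A+ta)_\epsilon^2}\big)\,dt\right).\tag{9}$$
Put $H=(A+ta)^2$. The $p$-form part of the integrand is $\epsilon^{1-p}$ times that of $\operatorname{Str}(ae^{-\epsilon^2H})$. We claim that, uniformly on $[0,1]\times B$,
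$$\operatorname{Str}(ae^{-\tau H})=O(\tau^\infty)\qquad(\tau\to0).\tag{10}$$

On $\mathbb C^2$-valued twisted spinors over $Z_1$, consider the generalized Laplacian
$$H_0=e^{-t\theta J}\big((A^{Z_1})^2\otimes1\big)e^{t\theta J}.$$
It agrees with $H$ on sections supported in $\mathcal N$. Since $a$ commutes with $e^{t\theta J}$,
$$\operatorname{Str}(ae^{-\tau H_0})=\operatorname{Str}\big([A^{Z_1},\theta]\,e^{-\tau(A^{Z_1})^2}\big)\cdot\operatorname{tr}J=0.$$
Choose $\chi\in C_c^\infty(\mathcal N)$ equal to $1$ near the support of $d\theta$. Differentiating $e^{-(\tau-\rho)H}\chi e^{-\rho H_0}a$ in $\rho$ gives
$$\chi e^{-\tau H_0}a-e^{-\tau H}a=\int_0^\tau e^{-(\tau-\rho)H}\,[H_0,\chi]\,e^{-\rho H_0}a\;d\rho.$$
The supports of $[H_0,\chi]$ and $a$ are disjoint. By (H2), the operator $[H_0,\chi]e^{-\rho H_0}a$ has trace norm $O(\rho^\infty)$. By (H1), the remaining factor is bounded. Taking supertraces and using $a\chi=a$ proves (10).

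By (9), (10) and (H3), we now have
$$I_0(A')-I_0(A)=j(\psi_\epsilon)$$
for every small $\epsilon>0$, with $\psi_\epsilon\to0$ uniformly. The left side is flat by (2), because regluing only rearranges the local integrand. So the $\psi_\epsilon$ are closed. By (K1), their cohomology classes lie in one coset of the lattice $\operatorname{ch}K^{-1}(B)$. This coset is closed and the classes tend to zero, so it contains zero. Hence $I_0(A')=I_0(A)$. ∎

## 5. Classes supported on a section

For $n$ and $r$ even, the group $\Gamma=\mathrm{Spin}^c(n)\times\mathrm{Spin}^c(r)$ acts on the one-point compactifications $S^n\subset S^{n+r}$ and on their spin$^c$ structures. A principal $\Gamma$-bundle $P\to B$ therefore gives a *sphere pair* $S^W\subset S^{W'}$, where $W\subset W'$ are the associated vector bundles.

**Lemma 5.** *The defect of a sphere pair is zero.*

*Proof.* Let $\mathbb T\subset\Gamma$ be a maximal torus, and consider the family $f:P/\mathbb T\to B$. Its fibre is a flag manifold, which has an invariant complex structure of Todd genus $1$ [BH, §22]. By (2), $\operatorname{ind}_{P/\mathbb T}(1)$ has rank one, so its class in $K(B)$ is a unit. By (3),
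$$\operatorname{ind}_{P/\mathbb T}(f^*\mu)=\operatorname{ind}_{P/\mathbb T}(1)\cdot\mu\qquad(\mu\in\Phi(B)).$$
Hence $f^*$ is injective on $\Phi(B)$. By base change, we may assume that $P$ reduces to $\mathbb T$.

The pair is then pulled back from a sphere pair over a product $M$ of complex projective spaces, and $\Phi(M)=0$. By the Thom isomorphism, $K(S^W)$ is generated as a $K(B)$-module by $1$ and the Thom class. Both come from the pair over $M$. Lemma 3 gives $\Delta=0$. ∎

Say that $x\in K(X)$ is *supported on a section* if there is a smooth section $\sigma:B\to X$ such that $x$ restricts to zero on every compact subset of $X\setminus\sigma(B)$.

**Lemma 6.** *For every pair, $\Delta$ vanishes on classes supported on a section.*

*Proof.* Put $W=\sigma^*T^VX$ and $W'=W\oplus\sigma^*\nu$. A fibrewise tubular neighbourhood identifies a neighbourhood of $\sigma(B)$ in $(Y,X)$ with $(W',W)$. This is also an open part of the sphere pair $(S^{W'},S^W)$. The spin$^c$ structures agree along the zero section, so we may identify them on this open part.

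Write $x=E-\mathbb C^l$, where $E$ and its connection are trivialized outside the open unit disc bundle of $W$. Consider the two triples
$$(Y,X,E)\qquad\text{and}\qquad(S^{W'},S^W,\mathbb C^l).$$
We arrange that all their data agree on the neck $\mathcal N=\{2<|w|<3\}$.

First choose geometric data that agree on $\{|w|\le5\}$, and define thin tubular neighbourhoods by the fibrewise normal exponential maps. Then take standard resolutions with $G$ trivial of the same large rank. The two embeddings $k$ can be chosen to agree over $\{1\le|w|\le4\}$, because the relevant Stiefel manifolds are highly connected. The resolutions are now identified near the closure of $\mathcal N$. Choose their metrics and connections to agree there.

Exchange the inner parts. This produces
$$(Y,X,\mathbb C^l)\qquad\text{and}\qquad(S^{W'},S^W,E')$$
for some bundle $E'$, each with a resolution. Apply Lemma 4 to the terms $\operatorname{ind}_X[E]$ and $\operatorname{ind}_Y[F^\pm]$ in (7). The sum of the two forms $\kappa$ is also unchanged, because their integrands are local. Hence
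$$\Delta_X(E)+\Delta_{S^W}(\mathbb C^l)=\Delta_X(\mathbb C^l)+\Delta_{S^W}(E').$$
The sphere terms vanish by Lemma 5, so $\Delta_X(x)=0$. ∎

## 6. The Gauss map

*Proof of Theorem 2.* Let $x\in K(X)$. By (8), we must show that $\Delta(x)=0$. For a manifold $M$ over $B$, write $X_M=X\times_BM$, and write $\Delta$ also for the defect of the pair pulled back to $M$.

Choose an embedding $e$ of $X$ in the open unit ball of $\mathbb R^{2m}$. Regard $\mathbb R^{2m}$ as a hyperplane in $\mathbb R^{2m+1}$, with unit normal $v$. For small $\delta>0$, divide $M=B\times D^{2m+1}$ into
$$M_0=\{(b,z):\operatorname{dist}(z,e(X_b))\le\delta\},\qquad
M_1=\{(b,z):\operatorname{dist}(z,e(X_b))\ge\delta\}.$$
Here $M_0$ is a fibrewise tubular neighbourhood of $X$, disjoint from $B\times S^{2m}$. Put $\Sigma=M_0\cap M_1$. For $(b,z)\in\Sigma$, the point $z$ has a unique nearest point in $e(X_b)$. These nearest points define a smooth section $\sigma$ of $X_\Sigma\to\Sigma$.

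On $X_{M_1}=\{(p,z):(\pi(p),z)\in M_1\}$ there is the Gauss map
$$g(p,z)=\frac{z-e(p)}{|z-e(p)|}\in S^{2m}.$$
Let $\beta\in K(S^{2m})$ be the Bott class, of rank zero with $\int\operatorname{ch}\beta=1$. Put
$$\mu=\Delta(x\cdot g^*\beta)\in\Phi(M_1).$$
We compute its restrictions to $\Sigma$ and to $B\times S^{2m}$.

**On $\Sigma$.** If $g(p,z)=v$, then $e(p)$ is the orthogonal projection of $z$ to $\mathbb R^{2m}$. In particular, it is the point of $e(X_{\pi(p)})$ nearest to $z$. So, away from $\sigma$, the map $g$ takes values in the contractible set $S^{2m}\setminus\{v\}$. Thus $x\cdot g^*\beta$ is supported on the section $\sigma$, and Lemma 6 gives
$$\mu|_\Sigma=0.$$

**On $B\times S^{2m}$.** Replacing $e(p)$ by $te(p)$, $0\le t\le1$, gives a homotopy from the projection $(p,z)\mapsto z$ to $g$. Let $q:B\times S^{2m}\to B$ be the projection. Lemma 3 gives
$$\mu|_{B\times S^{2m}}=q^*\Delta(x)\cdot\beta.$$

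Since $\mu|_\Sigma=0$, Mayer–Vietoris extends $\mu$ to a class in $\Phi(M)$. Since $M$ deformation retracts to $B$, this extension is pulled back from some $\mu_0\in\Phi(B)$. Therefore
$$q^*\Delta(x)\cdot\beta=q^*\mu_0.$$
Apply the index of the product family $q$, using the spin structure on $S^{2m}$. By (2), $\beta$ has index $1$ and the trivial line bundle has index $0$. By (3), the left side gives $\Delta(x)$ and the right side gives $0$. ∎

*Proof of Theorem 1.* For $B$ compact and $n$ even, combine Theorem 2 with (6). No hypothesis on $\ker D$ has been made. In particular, $\operatorname{ind}^{top}$ is well defined and independent of the embedding.

The remaining cases are defined in terms of this one. For noncompact $B$, each index is defined as the class with prescribed restrictions to an exhaustion by compact submanifolds with boundary [FL, §7.4]. We have shown that these restrictions agree.

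For odd $n$, each index is defined by taking a double suspension, applying the corresponding index of the even-dimensional family $T^2\times X\to S^1\times B$, and desuspending [FL, §9.3]. The suspension and desuspension maps are the same for both indices, so the indices agree. The same argument covers classes of odd degree [FL, §9.2]. ∎

**Remark.** Forgetting the differential forms gives the Atiyah–Singer families theorem for twisted spin$^c$ Dirac operators on even-dimensional fibres, including its torsion information. Freed and Lott point out that their argument does not give an independent proof of that theorem, because it uses it [FL, §8.2].

## 7. Independence of choices

This section uses nothing from §§4–6. Its statements are known; compare [FL, Ho2, GL, FXZ]. We prove them so that the argument does not depend on results of [FL].

We use one observation repeatedly. Give $G\oplus G^{op}$ the same connection on both summands, and let $Q$ interchange them. Then $(\nabla+\lambda Q)^2=\nabla^2+\lambda^2$ for real $\lambda$, so
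$$\operatorname{str}\big(Qe^{-(\nabla+\lambda Q)^2}\big)=0.$$
Such a *trivial block* contributes nothing to $I_\epsilon$ or to $\gamma$.

**Lemma 7.** *Stabilizations exist, and $I_\epsilon(A)$ is independent of $L,Q,\alpha$.*

*Proof.* A stabilization gives an isomorphism
$$(q,q'):\mathcal H^+\oplus L^-\to\mathcal H^-\oplus L^+.$$
Here $q$ is a surjection differing from $(A_{[0]}^+,0)$ by a smoothing operator, and $q'$ identifies $\ker q$ with $L^+$. Conversely, every such $q$ gives a stabilization, with $L^+=\ker q$ and $q'$ the orthogonal projection. Such a $q$ exists because, by compactness, finitely many smooth sections of $\mathcal H^-$ span all the cokernels of $A_{[0]}^+$.

A deformation of the choices gives a class on $[0,1]\times B$. By (1), or by (H3) when $\epsilon=0$, its curvature is pulled back from $B$. So (K2) shows that $I_\epsilon$ is unchanged.

Given $q$ and the identification $L^+=\ker q$, any two choices of $q'$, metrics, connections and $\alpha$ can be joined by a path. Thus $I_\epsilon$ depends only on the homotopy class of the surjection $q$. Extending $q$ by zero on an extra summand of $L^-$ only adds a trivial block.

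Now take two surjections $(d_i,r_i):\mathcal H^+\oplus L_i^-\to\mathcal H^-$, $i=0,1$. Choose $w:\mathbb C^l\to\mathcal H^-$ such that $((1-t)d_0+td_1,w)$ is surjective over all of $[0,1]\times B$. On $\mathcal H^+\oplus L_0^-\oplus L_1^-\oplus\mathbb C^l$, the segments joining
$$(d_0,r_0,0,0),\quad(d_0,r_0,0,w),\quad(d_1,0,r_1,w),\quad(d_1,0,r_1,0)$$
in this order consist of surjections. So the two values of $I_\epsilon$ agree. ∎

**Lemma 8.** *The class $\Delta(E)$ is independent of the resolution.*

*Proof.* Take a deformation of resolutions, constant near its ends. Its defect over $[0,1]\times B$ is flat, so $\Delta(E)$ is unchanged by (K2).

As in [FXZ, §3.1], every resolution can be deformed to a standard one. On a fixed tubular neighbourhood, identify $F$ with the pullback of $F|_X=(S_\nu\otimes E)\oplus R^+\oplus R^-$. Then
$$V^+=\begin{pmatrix}\hat c(\xi)+O(|\xi|^2)&O(|\xi|)\\O(|\xi|)&h+O(|\xi|)\end{pmatrix},$$
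where $h:R^+\to R^-$ is invertible. If we multiply the error terms by any number in $[0,1]$, the Schur complement is still $\hat c(\xi)+O(|\xi|^2)$. The matrix therefore remains invertible for small $\xi\ne0$, and a cutoff deforms the errors to zero near $X$.

Identify $R^+$ with $R^-$ by $h$. Deform the metrics and connections to standard ones, keeping those induced on $\ker V|_X$ fixed. Since $V^+$ identifies $F^+$ with $F^-$ off $X$, the result is a standard resolution with $G=F^-$.

Finally, take standard resolutions given by $(G,k)$ and $(G',k')$. Adding trivial blocks replaces them by those given by $(G\oplus G',k\oplus0)$ and $(G\oplus G',0\oplus k')$. These are joined by the embeddings $k\cos t\oplus k'\sin t$, $0\le t\le\pi/2$. ∎

When $\ker D$ is a vector bundle, [FL, §3] gives a second formula for the analytic index. The next lemma shows that our proof covers it.

**Lemma 9.** *Suppose $L=\ker D$ is a vector bundle, with its projected connection. Then $I_0(A)=[L]+j(\tilde\eta)$, where $\tilde\eta=\int_0^\infty\operatorname{Str}(\dot A_se^{-A_s^2})\,ds$.*

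*Proof.* We use the large-time theorem that defines $\tilde\eta$: when the degree-zero term has a kernel bundle, the integral converges at infinity and $\operatorname{ch}A_s$ tends to the Chern form of the projected connection. This also holds after smoothing perturbations [BGV, §§9.3–9.5].

Let $P$ be the projection onto $L$, and put $A'=\nabla^L\oplus(1-P)A(1-P)$. Then $A'-A$ is smoothing and has positive form degree. Let $Q$ interchange $L\subset\mathcal H$ with the added summand $L^{op}$. Take $\alpha=0$ on $[0,1]$ and $\alpha=1$ on $[2,\infty)$. For $i=0,1$, consider over $[0,1]\times B$ the path
$$s\longmapsto dt\,\partial_t+\Big(\big(A_s+t\alpha(2s)(A'_s-A_s)\big)\oplus\nabla^L\Big)+i\,s\alpha(s)Q.$$
Let $\eta_i$ be its transgression integral from $0$ to $\infty$. In both cases $d\eta_i=\pi_*\operatorname{ch}E-\operatorname{ch}L$, which has no $dt$ component. So the restrictions of $\eta_i$ to $t=0$ and $t=1$ agree modulo exact forms.

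At $t=1$, the two paths differ only on a trivial block, so $\eta_0=\eta_1$ there. At $t=0$, the form $\eta_0$ is $\tilde\eta$, and $\eta_1$ is the form defining $I_0(A)$. ∎

## References

- **[APS]** M. Atiyah, V. Patodi, I. Singer, *Spectral asymmetry and Riemannian geometry I, III*, Math. Proc. Cambridge Philos. Soc. 77 (1975), 43–69; 79 (1976), 71–99.
- **[BC]** J.-M. Bismut, J. Cheeger, *η-invariants and their adiabatic limits*, J. Amer. Math. Soc. 2 (1989), 33–70.
- **[BGV]** N. Berline, E. Getzler, M. Vergne, *Heat Kernels and Dirac Operators*, Springer, 2004.
- **[BH]** A. Borel, F. Hirzebruch, *Characteristic classes and homogeneous spaces II*, Amer. J. Math. 81 (1959), 315–382.
- **[BS]** U. Bunke, T. Schick, *Differential K-theory. A survey*, arXiv:1011.6663.
- **[Bu]** U. Bunke, *A K-theoretic relative index theorem and Callias-type Dirac operators*, Math. Ann. 303 (1995), 241–279.
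- **[BvE]** P. Baum, E. van Erp, *K-homology and Fredholm operators I: Dirac operators*, J. Geom. Phys. 134 (2018).
- **[BZ]** J.-M. Bismut, W. Zhang, *Real embeddings and eta invariants*, Math. Ann. 295 (1993), 661–684.
- **[Da]** X. Dai, *Adiabatic limits, nonmultiplicativity of signature, and Leray spectral sequence*, J. Amer. Math. Soc. 4 (1991), 265–321.
- **[FL]** D. Freed, J. Lott, *An index theorem in differential K-theory*, Geom. Topol. 14 (2010), 903–966; arXiv:0907.3508.
- **[FXZ]** H. Feng, G. Xu, W. Zhang, *Real embeddings, η-invariant and Chern–Simons current*, arXiv:0707.4219.
- **[GL]** A. Gorokhovsky, J. Lott, *A Hilbert bundle description of differential K-theory*, arXiv:1512.07185.
- **[Ho1]** M.-H. Ho, *A condensed proof of the differential Grothendieck–Riemann–Roch theorem*, arXiv:1111.5546.
- **[Ho2]** M.-H. Ho, *An extended variational formula for the Bismut–Cheeger eta form and its applications*, arXiv:2209.00502.
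- **[Ka]** M. Karoubi, *Homologie cyclique et K-théorie*, Astérisque 149 (1987).
- **[Li]** B. Liu, *Real embedding and equivariant eta forms*, arXiv:1706.07121.
- **[Lo]** J. Lott, *ℝ/ℤ index theory*, Comm. Anal. Geom. 2 (1994), 279–311.
- **[No]** M. Nori, *The Hirzebruch–Riemann–Roch theorem*, Michigan Math. J. 48 (2000), 473–482.
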